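\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\He}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\mathrm{diag}}

\title{\bf Identification of a space dependent convolution kernel in the heat equation with memory from short time measurements on a part of the boundary}
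\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an anisotropic heat conductor whose memory kernel $h$ depends on time and on all the space variables. The external temperature is varied, and the temperature of the body is recorded, on an arbitrarily small open part of the boundary and during an arbitrarily short interval $(0,T)$. We prove that these data determine the scalar conductivity and the kernel in the whole body, up to time $T$. The kernel is smooth in space and only integrable in time. No geometric condition is required, and the dimension is any $n\geq2$. The identification can also be carried out while a thermostat with hysteresis is acting on the body.
\end{abstract}

\section{Introduction}

This paper is concerned with the recovery of the thermal memory of a body when that memory changes from point to point. We represent the body by a compact Riemannian manifold $(M,g)$ with boundary, the metric describing its anisotropy. According to the law of Coleman and Gurtin \cite{CoGur}, the heat flux is $-(a\nabla u+h*\nabla u)$, where $u$ is the temperature and
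$$
(h*v)(t,x):=\int_0^t h(t-s,x)v(s,x)\,ds .
$$
If heat is exchanged with an environment at temperature $u_e$, we are led to the following problem with a boundary condition of the third type.

\begin{problem}\label{P1}
Given $u_e$, find $u$ such that
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
\rho D_tu=\dv(a\nabla u+h*\nabla u) & \mbox{in }(0,T)\times M,\\[3pt]
a\partial_\nu u+h*\partial_\nu u=\kappa(u_e-u) & \mbox{on }(0,T)\times\partial M,\\[3pt]
u(0,\cdot)=0 & \mbox{in }M.
\end{array}\right.
\end{equation}
\end{problem}

Here $\rho(x)$ is the heat capacity and $\kappa(x)$ is the exchange coefficient. A Euclidean domain with a uniformly elliptic symmetric operator $\sum D_{x_i}(a_{ij}D_{x_j})$ is included: take $g=(a_{ij})^{-1}$ and $a=\rho=(\det g)^{-1/2}$.

Suppose that only an open set $\Gamma\subset\partial M$ is accessible. For $u_e\in L^2((0,T)\times\Gamma)$, extended by zero, we record
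$$
\mR u_e:=u_{|(0,T)\times\Gamma}.
$$
Our inverse problem is the following.

\begin{problem}\label{P2}
Given $\mR$, find $a$ of domain $M$ and $h$ of domain $(0,T)\times M$.
\end{problem}

For kernels depending only on time there is an extensive theory, based on a single additional measurement. We refer to Lorenzi and Sinestrari \cite{LoSi}, to Colombo and Guidetti \cite{CoGu} for global results, and to Cavaterra and Guidetti \cite{CaGu}, who proved existence and uniqueness when $u_e$ is regulated by a thermostat with hysteresis. These methods reduce the problem to a Volterra equation of the second kind. They extend to kernels with a prescribed spatial structure, such as radial ones \cite{FaLo}.

For a general $h(t,x)$, Janno \cite{Ja1,Ja2} used data on the whole boundary and the Laplace transform on $(0,\infty)$. Finite time data on the whole boundary were used by Dyatlov \cite{Dy} for a wave equation with memory in a lower order term. For a wave equation with memory in the principal part, Covi, de Hoop and Salo \cite{CHS} recover the time derivatives of the kernel at $t=0$, under geometric conditions. On the elliptic side, the smooth anisotropic Calder\'on problem with data on one boundary patch has recently been solved in \cite{OA}; see \cite{Ca} for a simpler proof and for the recovery of potentials.

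The elliptic results do not settle Problem \ref{P2}. If two responses agree on $(0,T)$, their Laplace transforms agree only up to an error of order $e^{-T\operatorname{Re}\lambda}$. Since the elliptic problem is at best logarithmically stable \cite{Ma}, this is far from giving $h$ on an interval. Nor can the data be continued beyond $T$, because $h$ is not analytic in time. We shall prove that Problem \ref{P2} nevertheless has at most one solution, for every $T$, $\Gamma$ and $g$.

We now fix some notation. The symbols $\nabla$, $\dv$, $\Delta$, $\He$ and the measures refer to $g$, unless another metric is specified. We write $C$ and $c$ for positive constants which may change from line to line. In a chart, $B_r$ is the ball $\{|x|<r\}$ and $x=(x',x_n)$. On a product with variables $(x,y)$, a superscript or subscript $x$ or $y$ shows the variable on which an operator acts, and $\diag$ is the set $\{x=y\}$.

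The paper is organized as follows. In Section \ref{se2} we state the main result, Theorem \ref{main}, and pass to Schr\"odinger operators whose potentials are operators in the time variable. The problem is thus reduced to a local statement, Theorem \ref{local}. For the latter we follow the plan introduced in \cite{OA}: a mixed Green kernel, which solves the first equation in $x$ and the second in $y$, is continued to all pairs $x\ne y$ and then estimated near the diagonal. From \cite{Ca} we take the use of conformal metrics of negative curvature, for which the distance is convex, and the multipliers of Proposition \ref{weighted}.

The new difficulty is that the potentials contain $D_t$, so that they are unbounded, and that no step may use information from times beyond $T$. In Section \ref{se3} we construct left inverses which satisfy Carleman estimates in a Gevrey class and commute with all convolutions. They yield an extension lemma of Hartogs type without loss of time (Section \ref{se4}), which is applied to the mixed kernel in Section \ref{se5}. In Section \ref{se6} we show that this kernel has a singularity of finite order. The point there is to let the weight increase with the number of time derivatives, at a rate tied to the spatial scale. In Section \ref{se7} we remove the singular terms one by one and conclude the proof.

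\section{Statement of the problem and equivalent formulation}\label{se2}

Our assumptions are the following.

\medskip
{\it (H1) $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with smooth boundary, $\Gamma\subset\partial M$ is open and nonempty, and $T>0$;

\medskip
(H2) $\rho\in C^\infty(M)$ and $\kappa\in C^\infty(\partial M)$ are positive;

\medskip
(H3) for $j=1,2$, $a_j\in C^\infty(M)$ is positive and $h_j\in C^\infty(M;L^1(0,T))$.}

\medskip
We denote by $\mR_j$ the response associated with $(a_j,h_j)$. The main result is the following.

\begin{theorem}\label{main}
Assume (H1)-(H3). If $\mR_1=\mR_2$, then $a_1=a_2$ in $M$ and $h_1=h_2$ in $(0,T)\times M$.
\end{theorem}

\begin{remark}
{\rm The set where $h$ is recovered is optimal, as the values of $h$ for $t>T$ have no influence on $\mR$. The kernel may be discontinuous or weakly singular in time, it may change sign, and nothing is assumed to be known about it near the boundary. Unlike the result of \cite{CaGu}, Theorem \ref{main} concerns uniqueness only and uses infinitely many experiments.}
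\end{remark}

\subsection*{The convolution algebra and the direct problem}

Let $\mA:=\C\delta\oplus L^1(0,T)$ be the commutative Banach algebra whose product is convolution on $(0,T)$. Its product, and its action on $L^2(0,T)$, will be written as a multiplication. We put $\gamma_j:=a_j\delta+h_j$.

Every element of $L^1(0,T)$ has spectrum $\{0\}$, so $\gamma_j(x)$ has spectrum $\{a_j(x)\}$. By the holomorphic functional calculus, $w_j:=\gamma_j^{1/2}$ and $w_j^{-1}$ belong to $C^\infty(M;\mA)$.

Let $\mE$ be the space of functions in $C^\infty([0,T])$ which vanish to infinite order at $0$. On $\mE$ the elements of $\mA$ commute with $D_t$. We fix once and for all
$$
\psi(t):=\exp(-t^{-4})\in\mE .
$$
By Titchmarsh's convolution theorem,
\begin{equation}\label{tit}
k\in\mA,\quad k\psi=0\quad\Longrightarrow\quad k=0 .
\end{equation}

Problem \ref{P1} is understood in the variational sense. For any right-hand side in $L^2(0,T;H^1(M)')$ it has a unique solution in $L^2(0,T;H^1(M))\cap H^1(0,T;H^1(M)')$. Indeed, for $h=0$ this is classical \cite{LiMa}, and the energy estimate with weight $e^{-\lambda t}$ is uniform in $\lambda\ge0$. In the same weighted norms the memory term is a perturbation of size $\sup_x\|e^{-\lambda t}h(\cdot,x)\|_{L^1(0,T)}$, which tends to $0$ as $\lambda\to\infty$.

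By uniqueness, the solution operator commutes with $\mA$, and with $D_t$ on $\mE$-valued data. Smooth $\mE$-valued data give smooth solutions: after multiplication by $\gamma^{-1}$, one can iterate the regularity theory of the Neumann problem for $\Delta$.

Let $u^j$ solve Problem \ref{P1} with coefficient $\gamma_j$ and with a smooth $\mE$-valued datum $\phi_j$ supported in $\Gamma$. Convolving each equation with the other solution, integrating by parts and subtracting, we get
\begin{equation}\label{green}
\int_M(\gamma_1-\gamma_2)\,\nabla u^1*\nabla u^2=\int_\Gamma\kappa\,(\phi_1*\mR_2\phi_2-\phi_2*\mR_1\phi_1).
\end{equation}
Taking twice the same coefficient, we see that each $\mR_j$ is symmetric for this pairing. Hence $\mR_1=\mR_2$ implies
\begin{equation}\label{orth}
\int_M(\gamma_1-\gamma_2)\,\nabla u^1*\nabla u^2=0\quad\mbox{on }(0,T).
\end{equation}

The next lemma is the analogue of the boundary determination of \cite{KoVo}.

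\begin{lemma}\label{jets}
If $\mR_1=\mR_2$, then $\gamma_1-\gamma_2$ vanishes to infinite order on $\Gamma$.
\end{lemma}

\begin{proof}
We use boundary normal coordinates near a point of $\Gamma$, with $x_n\geq0$ in $M$. Assume that $\partial_n^l(\gamma_1-\gamma_2)=0$ on $\{x_n=0\}$ for $l<k$. Put $\mu(x'):=|dx_1|_g$ at $(x',0)$. Solving formally in powers of $x_n$, we find a smooth $\Phi$ such that
$$
\Phi(x',0)=ix_1,\qquad\partial_n\Phi(x',0)=-\mu,\qquad\langle d\Phi,d\Phi\rangle=O(x_n^\infty),
$$
where the product is bilinear. In a thin collar, $\operatorname{Re}\Phi\le-cx_n$.

Let $\Phi_1:=\Phi$, $\Phi_2:=\overline\Phi$, and let $\eta(x')$ be a real test function. We look for approximate solutions $e^{N\Phi_j}\sum_{l\le L}N^{-l}v^j_l$, with $v^j_0=\eta\psi$ on $\{x_n=0\}$. The transport equations are
$$
2\langle d\Phi_j,dv^j_l\rangle+\big(\Delta\Phi_j+\gamma_j^{-1}\langle d\gamma_j,d\Phi_j\rangle\big)v^j_l
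=\gamma_j^{-1}\big(\rho D_t-\dv\gamma_j\nabla\big)v^j_{l-1},\qquad v^j_{-1}=0 .
$$
As $\partial_n\Phi_j\ne0$, they can be solved to any order at $x_n=0$ by smooth $\mE$-valued functions, supported in the collar and over $\supp\eta$. Since $x_n^le^{-cNx_n}=O(N^{-l})$, the error in the equation can be made smaller than any given power of $N^{-1}$.

The boundary data of these approximate solutions are supported in $\Gamma$, and the exact solutions with the same data are equally close to them in $L^2(0,T;H^1(M))$. Inserting these in \eqref{orth}, and observing that $\langle d\Phi_1,d\Phi_2\rangle=2\mu^2$ at $x_n=0$, we obtain
$$
0=2^{-k}N^{1-k}\Big(\int_\Gamma\partial_n^k(\gamma_1-\gamma_2)\,\mu^{1-k}\eta^2\Big)(\psi*\psi)+O(N^{-k}).
$$
By \eqref{tit}, applied twice, the integral vanishes. As $\eta$ is arbitrary, the induction proceeds.
\end{proof}

\subsection*{Gevrey spaces and Green kernels}

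We fix $\beta:=5/4$; what matters is that $1<\beta<3/2$. For a Hilbert space $X$ and $A>0$, let $\mG_A(X)$ be the Banach space of the $u\in C^\infty([0,T];X)$ which vanish to infinite order at $0$ and satisfy
$$
\|u\|_A:=\sup_{k\geq 0}\frac{\|D_t^ku\|_{L^2(0,T;X)}}{A^k\,k!^\beta}<\infty .
$$
The function $\psi$ belongs to $\mG_A(\C)$ for $A$ large, and $D_t$ maps $\mG_A$ boundedly into $\mG_{4A}$.

We say that $P=-\Delta+V$ is {\it admissible} if $V(x)=q_0(x)+q_1(x)D_t$, with $q_0,q_1$ smooth and $\mA$-valued. In this case, for $u\in\mE$ and locally uniformly in $x$,
\begin{equation}\label{pot}
\|D_t^kV(x)u\|_{L^2(0,T)}\le C\|D_t^{k+1}u\|_{L^2(0,T)},\qquad k\ge0 .
\end{equation}

By a {\it solution} of $Pu=f$ in an open set we always mean one which belongs to some $\mG_A(L^2)$ on each relatively compact subset, with $A$ depending on the subset. Each application of the interior estimates for $\Delta$ costs one time derivative. Therefore a solution of $Pu=0$ is smooth, and all its space derivatives are again locally in some $\mG_A$. The same is true if $u$ is only known to be in $\mG_A(H^{-m})$.

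Given two admissible operators, we call $F(t,x,y)$ a {\it joint solution} if
$$
P_1^xF=P_2^yF=0 .
$$
Observe that $P_1^x$ and $P_2^y$ commute, and that their sum is admissible on the product.

The operators we are interested in are
\begin{equation}\label{liou}
P_j:=-\Delta+V_j,\qquad V_j:=w_j^{-1}\Delta w_j+\rho\,w_j^{-2}D_t .
\end{equation}
A direct computation gives $\rho D_tu-\dv(\gamma_j\nabla u)=w_jP_j(w_ju)$.

Suppose now that $\mR_1=\mR_2$. We enlarge $M$ to a smooth manifold $M^e$ by pushing the boundary outward along a bump function supported in $\Gamma$, and we call $E$ the interior of the added part. We extend $g$, $\rho$ and $\gamma_1$ smoothly, preserving the positivity of $\rho$ and $a_1$, and we set $\gamma_2:=\gamma_1$ in $E$. By Lemma \ref{jets}, $\gamma_2$ is smooth in $M^e$. We also choose a smooth positive $\kappa$ on $\partial M^e$, equal to the given one on $\partial M\cap\partial M^e$.

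Let $\mS_jf$ be the solution of $\rho D_tu-\dv(\gamma_j\nabla u)=f$ in $M^e$, with zero initial value and $u_e=0$. We denote by $G_j(t,x,y)$ the distribution kernel of
$$
f\longmapsto w_j\mS_j(w_j\psi f),\qquad f=f(y).
$$

\begin{proposition}\label{kernels}
In the interior of $M^e\times M^e$ the following properties hold.

(I) $G_j\in\mG_A(H^{-m})$ locally, for some $A$ and $m$, and $P_j^xG_j=P_j^yG_j=\psi\,\delta_{\diag}$.

(II) For each compact set $K$ there are $A$ and $C$ such that the norms of $G_j$ and of its gradient in $\mG_A(L^2(K\cap\{\operatorname{dist}(x,y)\geq\varepsilon\}))$ are at most $C\varepsilon^{-C}$, for $0<\varepsilon<1$.

(III) $G_1=G_2$ in $E\times E$.
\end{proposition}

\begin{proof}
The operator $w_j\mS_jw_j$ is bounded in $L^2((0,T)\times M^e)$ and commutes with $D_t$. As the embedding of $H^n$ in $L^2$ is of Hilbert--Schmidt type, the first claim of (I) follows. This operator is a right inverse of $P_j$, which gives the equation in $x$. It is also a left inverse on functions with compact support in the interior. Since it commutes with $\mA$ and $D_t$, this gives the equation in $y$.

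Property (II) follows from (I) and finitely many applications of the interior estimates, on balls of radius comparable with $\varepsilon$.

To prove (III), take $f_j\in C_c^\infty((0,T)\times E)$ and $u^j:=\mS_jf_j$. The restriction of $u^j$ to $M$ solves Problem \ref{P1} with a datum supported in $\Gamma$. Arguing as for \eqref{green}, and then using \eqref{orth}, we have
$$
\int_Ef_2*(\mS_2-\mS_1)f_1=\int_{M^e}(\gamma_1-\gamma_2)\nabla u^1*\nabla u^2=0 .
$$
Evaluating at $t=T$, we conclude that $\mS_1f_1=\mS_2f_1$ in $(0,T)\times E$. As $w_1=w_2$ in $E$, (III) follows.
\end{proof}

Most of the paper is devoted to the following local result.

\begin{theorem}\label{local}
Let $P_j=-\Delta+V_j$, $j=1,2$, be admissible in a coordinate ball $B_1$, and let $G_j$ be kernels in $B_1\times B_1$ with the properties (I) and (II) of Proposition \ref{kernels}. Set $W:=B_1\cap\{x_n<0\}$. If $V_1=V_2$ in $W$ and $G_1=G_2$ in $W\times W$, then $(V_1-V_2)\psi=0$ in a neighborhood of $0$.
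\end{theorem}

\section{Carleman estimates and convolution terms}\label{se3}

Let $U$ be a coordinate ball, with closure contained in a chart. We say that $\varphi\in C^\infty(\overline U)$ is a {\it Carleman weight} if there are $C$ and $N_0\geq1$ such that
\begin{equation}\label{carl}
N^{3/2}\|e^{N\varphi}u\|_{L^2(U)}\le C\|e^{N\varphi}\Delta u\|_{L^2(U)},\qquad u\in H^2_0(U),\quad N\ge N_0 .
\end{equation}
By H\"ormander's theorem (\cite{Ho}, Chap. VIII), this holds if $d\varphi\ne0$ in $\overline U$ and
$$
\He\varphi(\xi,\xi)+\He\varphi(\nabla\varphi,\nabla\varphi)>0\qquad\mbox{whenever }\ \xi\perp\nabla\varphi,\ \ |\xi|=|\nabla\varphi| .
$$
In that case the estimate also controls $N^{1/2}\|e^{N\varphi}\nabla u\|$, so it is not affected by a conformal change of the metric. We shall use two kinds of weights:

\medskip
(a) positive multiples of $e^{-\Lambda|x-x_*|^2}+\mbox{const}$, with $x_*\notin\overline U$ and $\Lambda$ large;

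(b) functions without critical points which are strictly convex for a metric conformal to $g$.

\medskip
The term $D_t$ cannot be absorbed in \eqref{carl} for any fixed $N$. We absorb it by increasing $N$ at each step of a Neumann series.

\begin{lemma}\label{left}
Let $P$ be admissible near $\overline U$ and let $\varphi$ be a Carleman weight. For $N\geq N_0$ there is a linear operator $E_N:\mG_A(L^2(U))\to\mG_{16A}(H_0^2(U))$, the same for all $A$, such that

(I) $E_NPu=u$ for all $u\in\mG_A(H^2_0(U))$;

(II) $\|e^{N\varphi}E_Nf\|_{16A}+\|e^{N\varphi}PE_Nf\|_{16A}\le C\|e^{N\varphi}f\|_A$, where the norms are those with $X=L^2(U)$ and $C$ is independent of $N$.

The same holds for functions with values in a Hilbert space. If these are functions of a second variable $y$, then $E_N$ commutes with any admissible operator acting in $(t,y)$.
\end{lemma}

\begin{proof}
By \eqref{carl} and elliptic regularity, $\Delta:H^2_0(U)\to L^2(U)$ is injective with closed range. For $f\in L^2(U)$, let $S_Nf$ be the element $u\in H_0^2(U)$ which minimizes $\|e^{N\varphi}(f+\Delta u)\|$. Then $S_N(-\Delta)u=u$ on $H^2_0(U)$, and
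\begin{equation}\label{SN}
\|e^{N\varphi}\Delta S_Nf\|\le\|e^{N\varphi}f\|,\qquad\|e^{N\varphi}S_Nf\|\le CN^{-3/2}\|e^{N\varphi}f\| .
\end{equation}
The operator $S_N$ does not act on $t$. We define
$$
E_N:=\sum_{j\ge0}(-1)^jS_NVS_{N+1}V\cdots VS_{N+j}.
$$
Passing from the weight $e^{(N+i)\varphi}$ to $e^{(N+i\pm1)\varphi}$ costs a fixed constant. So, by \eqref{pot} and \eqref{SN}, the $j$-th term $T_j$ of the series satisfies, in $L^2((0,T)\times U)$,
$$
\|e^{N\varphi}D_t^kT_jf\|\le C^{j+1}j!^{-3/2}\|e^{N\varphi}D_t^{k+j}f\|
\le C(4A)^kk!^\beta\,(4CA)^jj!^{\beta-3/2}\,\|e^{N\varphi}f\|_A .
$$
Here we have used $(k+j)!\le2^{k+j}k!\,j!$. Since $\beta<3/2$, the series converges in $\mG_{4A}$, with a bound independent of $N$. The identity $E_N=S_N(I-VE_{N+1})$ and \eqref{SN} then show that $E_Nf$ takes values in $H^2_0(U)$, and complete the proof of (II).

If $u\in\mG_A(H^2_0(U))$, then $u=S_{N+i}Pu-S_{N+i}Vu$ for every $i$. Substituting repeatedly, we get the partial sums of $E_NPu$ plus a remainder, which tends to zero by the estimate above. This proves (I).

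The last assertions are clear from the formula for $E_N$, because $\mA$ is commutative.
\end{proof}

\begin{corollary}\label{ucp}
Let $P$ be admissible in a connected open set. A solution of $Pu=0$ which vanishes in $(0,T)\times O$, for some nonempty open set $O$, vanishes identically.
\end{corollary}

\begin{proof}
Otherwise there is a closed coordinate ball which meets the spatial support of $u$ at exactly one point $x_0$, lying on its boundary. On a small ball $U$ around $x_0$ we choose a weight of type (a) with $\varphi(x_0)=0$ and $\varphi<0$ on the rest of the support. Let $\chi\in C_c^\infty(U)$ be equal to $1$ near $x_0$. By Lemma \ref{left},
$$
\|e^{N\varphi}\chi u\|_{16A}\le C\|e^{N\varphi}[P,\chi]u\|_A\le Ce^{-cN}.
$$
Letting $N\to\infty$, we obtain $u=0$ near $x_0$, a contradiction.
\end{proof}

The corollary applies to joint solutions in connected subsets of the product, and also in each variable separately.

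\section{Extension of joint solutions}\label{se4}

From now on it is understood that $P_1$ acts on $x$ and $P_2$ on $y$ whenever they are applied to a function of both variables.

\begin{lemma}\label{hartogs}
Let $\varphi_j$ be a Carleman weight on the ball $U_j$, $j=1,2$. Set $U:=U_1\times U_2$ and $\varphi(x,y):=\varphi_1(x)+\varphi_2(y)$. Let $Z\subset\overline U$ be compact, and let $F$ be a joint solution in $U\setminus Z$. Assume that $c_0<c_1$ and
$$
\varphi<c_0\ \mbox{ on }Z\cap\partial U,\qquad\varphi<c_1\ \mbox{ on }Z .
$$
Then there is a joint solution in $U\cap\{\varphi>c_0\}$ which coincides with $F$ in $U\cap\{\varphi>c_1\}$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $Z'$ of $Z$ in $\overline U$ on which the two inequalities still hold. Let $\theta$ be smooth, equal to $0$ near $Z$ and to $1$ outside $Z'$. The functions $\alpha_j:=P_j(\theta F)$ are supported in $Z'$, and $P_2\alpha_1=P_1\alpha_2$.

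The set $Z'\cap\{\varphi\ge c_0\}$ is a compact subset of $U$. We take $\chi\in C_c^\infty(U)$ equal to $1$ near it. Then
$$
e:=P_2(\chi\alpha_1)-P_1(\chi\alpha_2)=[P_2,\chi]\alpha_1-[P_1,\chi]\alpha_2
$$
is supported in $\{\varphi\le c_0\}$.

Let $E_N$ and $E_N'$ be the operators of Lemma \ref{left} for $(P_1,\varphi_1)$ and $(P_2,\varphi_2)$. In the rest of the proof all norms are taken in $\mG_A(L^2(U))$, where $A$ is increased a fixed number of times, independently of $N$. We set
$$
K_N:=E_N(\chi\alpha_1),\qquad R_N:=(I-P_1E_N)(\chi\alpha_1).
$$
Since $P_2$ commutes with $E_N$ and $P_1$, and $E_NP_1(\chi\alpha_2)=\chi\alpha_2$, we have
\begin{equation}\label{KN}
P_1K_N=\chi\alpha_1-R_N,\qquad P_2K_N=\chi\alpha_2+E_Ne,\qquad P_2R_N=(I-P_1E_N)e .
\end{equation}
The function $R_N$ is smooth and compactly supported with respect to $y$, so $R_N=E'_NP_2R_N$. Hence Lemma \ref{left} gives
$$
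\|e^{N\varphi}R_N\|+\|e^{N\varphi}E_Ne\|\le C\|e^{N\varphi}e\|\le Ce^{Nc_0}.
$$
Moreover $K_{N+1}-K_N$ is in $H_0^2(U_1)$ with respect to $x$. It is therefore equal to $E_N(R_N-R_{N+1})$, and
$$
\|e^{N\varphi}(K_{N+1}-K_N)\|\le Ce^{Nc_0}.
$$
It follows that $K_N$ converges, on compact subsets of $\{\varphi>c_0\}$, to a function $K$. By \eqref{KN}, $P_jK=\chi\alpha_j=\alpha_j$ there.

Finally, $\|e^{N\varphi}K_N\|\le Ce^{Nc_1}$, so $K=0$ in $\{\varphi>c_1\}$. The required solution is $\theta F-K$.
\end{proof}

\section{The mixed Green kernel}\label{se5}

In this section and in the next one, the assumptions of Theorem \ref{local} are in force. For $x\ne y$ we set
$$
F_0(x,y):=\left\{\begin{array}{ll}G_2(x,y)&\mbox{if }x\in W,\\ G_1(x,y)&\mbox{if }y\in W.\end{array}\right.
$$
The two definitions are consistent, and $F_0$ is a joint solution, because $P_1=P_2$ in $W$. We first continue $F_0$ at a fixed distance from the diagonal.

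\begin{lemma}\label{cross}
Let $Y\subset B_1\setminus\{0\}$ be compact. Then there are $\varepsilon>0$ and a neighborhood $Y'$ of $Y$ such that $F_0$ extends, as a joint solution, to $B_\varepsilon\times Y'$. The same holds with the two variables interchanged.
\end{lemma}

\begin{proof}
Call $y_*\in B_1\setminus\{0\}$ {\it good} if there is a joint solution, on a product of disjoint balls centered at $0$ and $y_*$, which is equal to $G_2$ for $x\in W$. By Corollary \ref{ucp} in the variable $x$, two such solutions agree where both are defined, and they are equal to $G_1$ for $y\in W$. So the statement holds for every compact set of good points, and it suffices to prove that all points are good.

The good points form an open set containing $W$. If this is not the whole of the connected set $B_1\setminus\{0\}$, there is a closed ball, with center $y_0$, all of whose points are good except one point $y_*$ of its boundary. Let $U_2$ be a small ball around $y_*$, whose closure contains neither $0$ nor $y_0$, and let
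$$
\varphi_2(y):=e^{-\Lambda|y-y_0|^2}-e^{-\Lambda|y_*-y_0|^2},
$$
with $\Lambda$ large. For some $c_0<0$, the compact set $Y_0:=\partial U_2\cap\{\varphi_2\geq c_0\}$ consists of good points. Hence $F_0$ extends to $B_{2\varepsilon}\times Y_0'$, with $Y'_0$ an open neighborhood of $Y_0$ and $B_{2\varepsilon}$ disjoint from $\overline U_2$.

Let $e_n$ be the last coordinate vector. We take
$$
U_1:=B_\varepsilon,\qquad\varphi_1(x):=\Lambda'\big(e^{-\Lambda|x+e_n|^2}-e^{-\Lambda}\big),\qquad
Z:=(\overline U_1\cap\{x_n\geq0\})\times(\overline U_2\setminus Y_0').
$$
The extended function is a joint solution in $U\setminus Z$. We have $\varphi_1(0)=0$, and $\varphi_1<0$ at the other points with $x_n\ge0$. So $\varphi<c_1:=1+\max\varphi_2$ on $Z$, and $\varphi<c_0$ on $Z\cap\partial U$ if $\Lambda'$ is large. For $\Lambda'$ large we also have $\varphi>c_1$ on $\{-\varepsilon e_n/2\}\times\overline U_2$.

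Lemma \ref{hartogs} provides a joint solution in $U\cap\{\varphi>c_0\}$, which is a neighborhood of $(0,y_*)$. For $y$ near $y_*$, the set $\{x\in U_1\cap W:\varphi(x,y)>c_0\}$ is convex and contains $-\varepsilon e_n/2$. By Corollary \ref{ucp}, the new solution is equal to $G_2$ on this set. Thus $y_*$ is good, a contradiction.
\end{proof}

We now introduce an auxiliary geometry. For $\Lambda>0$ put
$$
\vartheta_0:=x_n+|x'|^2,\qquad\vartheta:=\vartheta_0-\Lambda\vartheta_0^2,\qquad g_0:=e^{-2\Lambda\vartheta_0}g .
$$
At the origin, $\He_{g_0}\vartheta=\He_g\vartheta_0-\Lambda|d\vartheta_0|^2g$. We fix $\Lambda$ so large that, in a neighborhood of $0$,
\begin{equation}\label{concave}
\He_{g_0}\vartheta\le-cg_0,\qquad\vartheta(0)=0,\qquad\vartheta>0\ \mbox{ on }\{x_n\ge0\}\setminus\{0\}.
\end{equation}
We also recall a standard formula. If $f_1,f_2$ are $g_0$-orthonormal, the sectional curvature of $e^{2\sigma}g_0$ on the plane they span is
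\begin{equation}\label{curv}
e^{-2\sigma}\Big(K_0-\sum_{i=1}^2\He_{g_0}\sigma(f_i,f_i)-\Big[|d\sigma|^2_{g_0}-\sum_{i=1}^2d\sigma(f_i)^2\Big]\Big),
\end{equation}
where $K_0$ is the curvature of $g_0$. The term in square brackets is nonnegative.

\begin{proposition}\label{offdiag}
There are a ball $U$ centered at $0$ and a joint solution $F$ in $(U\times U)\setminus\diag$ such that $F=G_2$ for $x\in U\cap W$.
\end{proposition}

\begin{proof}
{\it Step 1: a cutoff and a family of metrics.} Let $R>0$ be small, $B:=B_{4R}$ and $\sigma_0:=-\log(16R^2-|x|^2)$. Then \eqref{concave} holds in $B$, and $\He_{g_0}\sigma_0\ge cR^{-2}g_0$ there.

By Lemma \ref{cross}, $F_0$ extends to an open set $\mO$ which contains, besides its original domain, the sets $B_\varepsilon\times Y$ and $Y\times B_\varepsilon$. Here $Y:=\{R\le|y|\le3R\}$ and $\varepsilon<R$ is small. Let $Q:=B_{3R}\times B_{3R}$, and let $\chi\in C_c^\infty(Q)$ be equal to $1$ near $\overline B_{2R}\times\overline B_{2R}$. Then
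\begin{equation}\label{bad}
\supp\nabla\chi\setminus\mO\subset\diag\cup(H\times H),\qquad H:=\{x_n\geq0,\ \varepsilon\le|x|\le3R\}.
\end{equation}
We choose $\delta_0>0$ such that $\vartheta\geq\delta_0$ on $H$. We also choose a smooth convex function $f$, which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $S\ge0$ we define
$$
\tilde g_S:=e^{2\sigma_0+2Sf(\delta_0-\vartheta)}g_0\quad\mbox{ in }B,
$$
and we denote by $\ell_S(x,y)$ the corresponding distance.

The function $f(\delta_0-\vartheta)$ is $g_0$-convex. So, by \eqref{curv}, $\tilde g_S$ has negative curvature if $R$ is small, independently of $S$. It is also complete. Thus $(B,\tilde g_S)$ is a Cartan--Hadamard manifold, $\ell_S^2$ is smooth and convex on the product, and $\ell_S(\cdot,0)^2$ is strictly convex and proper (see \cite{BiON}).

On the connected set $H$ the metric does not depend on $S$. Hence there is $L\geq2$, independent of $S$, such that $\ell_S^2\le L-2$ on $H\times H$.

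{\it Step 2: continuation for fixed $S$.} We set
$$
\Theta(x,y):=\ell_S(x,y)^2+\eta\big(\ell_S(x,0)^2+\ell_S(y,0)^2\big).
$$
This function is smooth, strictly convex and proper. We take $\eta>0$ so small that the second summand is at most $1$ on $\overline Q$, and that $d_x\Theta\neq0$ and $d_y\Theta\ne0$ on $\overline Q\cap\{\Theta\ge L\}$. By \eqref{bad}, the functions $\alpha_j:=[P_j,\chi]F_0$, extended by zero outside $\supp\nabla\chi$, are well defined in $\{\Theta>L\}$.

Let us call $\lambda\geq L$ {\it attainable} if there is $K$ in $\{\Theta>\lambda\}$ such that
\begin{equation}\label{att}
P_1K=\alpha_1,\qquad P_2K=\alpha_2,\qquad K=0\ \mbox{ where $\Theta$ is large}.
\end{equation}
For fixed $x$, the set $\{y:\Theta(x,y)>\lambda\}$ is the complement of a compact convex set. It is connected because $n\geq2$, and the same is true with the variables interchanged. By Corollary \ref{ucp} on these sets, $K$ is unique and vanishes outside $\overline Q$.

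Large values of $\lambda$ are attainable, with $K=0$. By uniqueness, the infimum $\lambda_*$ of the attainable values is attainable. We claim that $\lambda_*=L$.

Suppose that $\lambda_*>L$, and let $p$ be a point of the smooth compact hypersurface $\{\Theta=\lambda_*\}$. If $p\notin\overline Q$, then $K$ extends by zero across $p$. If $p\in\overline Q$, the first two equations in \eqref{att} have a particular solution $K_p$ near $p$: it is $\chi F_0$ if $p\in\supp\nabla\chi$, and $0$ otherwise. So $K-K_p$ is a joint solution on the side $\{\Theta>\lambda_*\}$.

We use normal coordinates for $\tilde g_S$, centered at the two components of $p$. Near $p$,
$$
\Theta-\lambda_*\geq l_1(x)+l_2(y)+2c(|x|^2+|y|^2),
$$
where $l_1,l_2$ are nonzero linear forms. The functions $\varphi_1:=l_1+c|x|^2$ and $\varphi_2:=l_2+c|y|^2$ are weights of type (b) on balls $U_1,U_2$ of small radius $\varrho$. On $Z:=(\overline U_1\times\overline U_2)\cap\{\Theta\le\lambda_*\}$ we have $\varphi\le-c(|x|^2+|y|^2)$. Therefore Lemma \ref{hartogs} applies, with $c_0=-c\varrho^2/2$ and any $c_1>0$.

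Let $O\subset\{\varphi>c_0\}$ be a neighborhood of $p$ such that $O\cap\{\Theta>\lambda_*\}$ is connected. We choose $c_1$ so small that $O$ meets $\{\varphi>c_1\}$. By Corollary \ref{ucp}, the solution given by the lemma agrees with $K-K_p$ in the whole of $O\cap\{\Theta>\lambda_*\}$. Thus $K$ extends across $p$.

We may take all these neighborhoods to be boxes for the gradient flow of $\Theta$. Then every component of the intersection of two of them meets $\{\Theta>\lambda_*\}$, so the local extensions agree. By compactness, a value smaller than $\lambda_*$ is attainable. This contradiction proves the claim.

{\it Step 3: the limit $S\to\infty$.} Let $K_S$ be the restriction to $\{\ell_S^2>L\}$ of the solution of \eqref{att} with $\lambda=L$. These sets increase with $S$. Their sections with $x$ fixed are exteriors of geodesic balls, hence connected. By Corollary \ref{ucp} in the variable $y$, the functions $K_S$ are compatible with one another. For the same reason, $K_S=\chi G_2$ when $x\in W$.

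If $\vartheta(x)<\delta_0$ and $y\ne x$, then $\ell_S(x,y)\to\infty$ as $S\to\infty$. Moreover, in $B_{2R}\times B_{2R}$ we have $\chi=1$ and $\alpha_1=\alpha_2=0$. So it suffices to take $U\subset B_{2R}\cap\{\vartheta<\delta_0\}$ and $F:=K_S$ in $(U\times U)\cap\{\ell_S^2>L\}$.
\end{proof}

\section{Growth near the diagonal}\label{se6}

The previous construction gives no control of $F$ as $y\to x$. The aim of this section is the following result, in which $d$ is the distance for $g_0$.

\begin{proposition}\label{poly}
There are a ball $U_0\subset U$ centered at $0$ and a number $m_0$ such that, for every $k\geq0$,
$$
d(x,y)^{m_0}D_t^kF\in L^2((0,T)\times U_0\times U_0).
$$
\end{proposition}

By \eqref{concave}, if $\delta_1>0$ is small, the set $U\cap\{x_n\geq0,\ \vartheta\le2\delta_1\}$ is compact. We choose $\zeta\in C_c^\infty(U)$ equal to $1$ near it, and a compact neighborhood $U'\subset U$ of $\supp\zeta$. We put $z:=\vartheta-\delta_1$. Then $z(0)<0$, and the points of $\supp\zeta\cap\{z\le\delta_1\}$ near which $\zeta$ is not identically $1$ form a compact subset of $W$.

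For small $s>0$ we define
$$
r_s(x):=s^5e^{z(x)/s},\qquad g_s:=r_s^{-2}g_0,
$$
$$
\Omega_s:=\{(x,y):\ x\in\operatorname{int}U',\ \ z(x)<12s,\ \ d(x,y)<3r_{2s}(x)\}.
$$
Until the end of the section, $\ell$ is the distance for $g_s$, and gradients, Laplacians and volumes refer to $g_s$, unless otherwise stated. Constants are independent of $s$.

In $\Omega_s$ we have $d\le Cs^5$. On a $g_0$-ball of radius $s$ about $x$, in coordinates rescaled by $s$, the metric $(r_s(x)/s)^2g_s$ is uniformly positive and has uniformly bounded derivatives. Hence, for $s$ small, $x$ and $y$ are joined by a unique minimizing geodesic, and $\ell$ is smooth off the diagonal. Along this geodesic $r_s=(1+O(s))r_s(y)$, and $\ell=(1+O(s))\,d/r_s(y)$. We set
$$
\epsilon(y):=r_s(y)^2/s,\qquad\mbox{so that}\qquad\epsilon\ell^2\le Cs^9\ \mbox{ in }\Omega_s .
$$
By \eqref{concave} and \eqref{curv}, the sectional curvatures along the geodesic lie between $-C\epsilon/s$ and $-c\epsilon$. Writing $\Box:=\Delta_x-\Delta_y$, we get from the Hessian comparison theorem
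\begin{equation}\label{comp}
|\He_x\ell|\le C/\ell,\qquad\Delta_x\ell\geq0,\qquad|\Box\ell|\le C\epsilon\ell/s .
\end{equation}

Let $\Pi$ be the parallel transport from $y$ to $x$, and let $\perp$ denote the component orthogonal to the geodesic. By the second variation formula, the Hessian of $\ell$ on the product, evaluated at $(\xi,\xi')$, is at least $\int_0^\ell(|J'|^2+c\epsilon|J|^2)$. Here $J$ is the Jacobi field with end values $\xi_\perp$ and $\xi'_\perp$. Now
$$
|\xi_\perp-\Pi\xi'_\perp|^2\le\ell\int_0^\ell|J'|^2,\qquad\ell|\xi_\perp|^2\le2\int_0^\ell|J|^2+2\ell^2\int_0^\ell|J'|^2 .
$$
Since $\epsilon\ell^2\le1$, it follows that
\begin{equation}\label{hess}
\He\ell\big((\xi,\xi'),(\xi,\xi')\big)\geq c\big(\ell^{-1}|\xi_\perp-\Pi\xi'_\perp|^2+\epsilon\ell|\xi_\perp|^2\big).
\end{equation}

\begin{proposition}\label{weighted}
There are $s_0>0$ and an integer $p_0\geq3$ with the following property. If $s\le s_0$, $p\geq p_0$, and $u(x,y)$ is smooth and compactly supported in $\Omega_s\cap\{\ell\geq1\}$, then
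\begin{equation}\label{west}
\int\epsilon\ell\Big(p^3(\ell-1)^{p-2}|u|^2+p(\ell-1)^p|\nabla u|^2\Big)\le C\int(\ell-1)^{p+1}\big(|\Delta_xu|^2+|\Delta_yu|^2\big).
\end{equation}
The integrals are over $\{\ell>1\}$, $C$ is independent of $s$ and $p$, and $u$ need not vanish on $\{\ell=1\}$.
\end{proposition}

\begin{proof}
We may assume that $u$ is real. We put $b(\ell):=(\ell-1)^p$ and
$$
\tilde\nabla u:=(\nabla_xu,-\nabla_yu),\qquad Xu:=d\ell(\tilde\nabla u),\qquad Y:=\nabla_xu+\Pi\nabla_yu .
$$
Since $\Pi\nabla_y\ell=-\nabla_x\ell$, the component of $Y$ along the geodesic is $Xu$. None of the integrations by parts below produces boundary terms, as all the multipliers vanish on $\{\ell=1\}$.

We first multiply $\Box u$ by $bXu$. The vector field $bX$ is $\tilde\nabla$ applied to a primitive of $b(\ell)$. Its divergence is $b\Box\ell$, because $|\nabla_x\ell|=|\nabla_y\ell|=1$. Therefore
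$$
\int b\He\ell(\tilde\nabla u,\tilde\nabla u)+\int b'(Xu)^2=-\int b\,\Box u\,Xu+\frac12\int b\,\Box\ell\,\big(|\nabla_xu|^2-|\nabla_yu|^2\big).
$$
On the left we use \eqref{hess} and $b'\geq b/\ell$. The first term on the right is at most
$$
\frac12\int b'(Xu)^2+\frac1{2p}\int(\ell-1)^{p+1}|\Box u|^2 .
$$
For the second one we use \eqref{comp}, the bound $\big||\nabla_xu|^2-|\nabla_yu|^2\big|\le2|Y||\nabla u|$, and $(\epsilon\ell/s)^2\ell\le Cs^7\epsilon\ell$. Absorbing a small multiple of $\int b\ell^{-1}|Y|^2$, we obtain
\begin{equation}\label{m1}
\int b\big(\ell^{-1}|Y|^2+\epsilon\ell|(\nabla_xu)_\perp|^2\big)\le\frac Cp\int(\ell-1)^{p+1}|\Box u|^2+Cs^7\int b\epsilon\ell|\nabla u|^2 .
\end{equation}

Next we fix $y$ and write $u_\ell:=\langle\nabla_x\ell,\nabla_xu\rangle$. We multiply $\Delta_xu$ by $b_1u_\ell$, where $b_1:=\ell(\ell-1)^{p+1}/(p+1)$. By \eqref{comp},
$$
\int b_1u_\ell\,\Delta_xu\,dx=\frac12\int b_1'\big(|(\nabla_xu)_\perp|^2-u_\ell^2\big)\,dx+O\Big(\int\frac{b_1}{\ell}|\nabla_xu|^2dx\Big).
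$$
We have $b\ell\le b_1'\le2b\ell$ and $b_1/\ell\le b\ell/p$. So, if $p_0$ is large,
\begin{equation}\label{m2}
\int b\ell|\nabla_xu|^2dx\le C\int b\ell|(\nabla_xu)_\perp|^2dx+\frac C{p^2}\int\ell(\ell-1)^{p+2}|\Delta_xu|^2dx .
\end{equation}
We multiply \eqref{m2} by $\epsilon(y)$, integrate in $y$, and combine the result with \eqref{m1}. Since $|\nabla_yu|\le|\nabla_xu|+|Y|$ and $\epsilon\ell^2\le1$, the last term in \eqref{m1} can be absorbed for $s_0$ small. This proves the estimate of the gradient in \eqref{west}.

Finally, the field $\ell(\ell-1)^{p-1}\nabla_x\ell$ has divergence at least $(p-1)\ell(\ell-1)^{p-2}$, by \eqref{comp}. Integrating $u^2$ against this divergence and using the Cauchy--Schwarz inequality, we find
$$
(p-1)^2\int\ell(\ell-1)^{p-2}u^2\,dx\le4\int b\ell\,u_\ell^2\,dx .
$$
This gives the rest of \eqref{west}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
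We decrease $s_0$ if necessary, so that $12s_0\le\delta_1$, and we set $s_i:=2^{-i}s_0$ and
$$
\mK_i:=\Big\{(x,y):\ x\in\supp\zeta,\ \ z(x)\le\delta_1,\ \ y\in U',\ \ d(x,y)\geq2\min_{l\le i}r_{s_l}(x)\Big\}.
$$
Let $M_i$ be the norm of $F$ and of its gradient in $\mG_{A_i}(L^2(\mK_i))$, computed with the fixed metric $g$, where $A_i:=4^iA_0$. As $\mK_0$ is compact and disjoint from the diagonal, $M_0$ is finite if $A_0$ is large. We also take $A_0$ large enough for Proposition \ref{kernels} (II) on $U'\times U'$. We shall prove that
\begin{equation}\label{rec}
M_i\le e^{C/s_i}(M_{i-1}+1),\qquad i\geq1,
\end{equation}
with $C$ independent of $i$. In what follows $s:=s_i$, $A:=A_{i-1}$ and $M_*:=M_{i-1}+1$.

{\it Step 1: localization.} Write $g_s=e^{2\sigma}g$, and put $\tilde F:=e^{-(n-2)(\sigma(x)+\sigma(y))/2}F$. Then
$$
\Delta_x\tilde F=e^{-2\sigma(x)}(V_1-q_\sigma)(x)\tilde F,\qquad
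q_\sigma:=\frac{n-2}2\Delta_g\sigma+\frac{(n-2)^2}4|d\sigma|_g^2=O(s^{-2}),
$$
and similarly in $y$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[5/2,\infty)$. In $\Omega_s\cap\{\ell\geq1\}$ we consider
$$
u:=\zeta(x)\,\chi\big(d(x,y)/r_{2s}(x)\big)\,\tilde F .
$$
Note that $r_{2s}/r_s=32e^{-z/(2s)}$. At points of $\Omega_s$ with $z(x)\geq11s$ we have $d<r_s(x)/2$, hence $\ell<1$. So $u$ has compact support, as required in Proposition \ref{weighted}.

The derivatives of the cutoff functions are supported in two regions. In the first one $d\geq2r_{2s}(x)$, so it is contained in $\mK_{i-1}$. In the second one $x$ lies in a fixed compact subset of $W$. There $F=G_2$ and $d\geq e^{-C/s}$, so Proposition \ref{kernels} (II) applies. Moreover $r_s^{\pm1}$, $\ell$, the volume densities and the relevant derivatives of the cutoffs are all bounded by $e^{C/s}$.

{\it Step 2: an inequality between consecutive time derivatives.} We define
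$$
I_p(k):=\int_0^T\!\!\int\epsilon\ell\Big((\ell-1)^{p-2}|D_t^ku|^2+p^{-2}(\ell-1)^p|\nabla D_t^ku|^2\Big).
$$
We apply \eqref{west} to $D_t^ku(t)$ for each $t$, and integrate over $(0,T)$. By \eqref{pot}, the potentials contribute to the right-hand side at most
$$
C\int_0^T\!\!\int(\ell-1)^{p+1}r_s^4s^{-4}|D_t^{k+1}u|^2 .
$$
If $p'$ is either $p$ or $p+1$, then
$$
\frac{(\ell-1)^{p+1}r_s^4s^{-4}}{\epsilon\ell(\ell-1)^{p'-2}}\le C\frac{r_s^2\ell^2}{s^3}\le Cs^7 .
$$
Estimating the commutators with the cutoffs by Step 1, we arrive at
\begin{equation}\label{step}
I_p(k)\le Cs^7p^{-3}I_{p'}(k+1)+e^{Cp/s}M_*^2A^{2k}k!^{2\beta},\qquad p'\in\{p,p+1\}.
\end{equation}

{\it Step 3: iteration.} We iterate \eqref{step} along the exponents $p_j:=p_0+\lfloor sj\rfloor$. They satisfy $p_j\geq s(j+1)$ and $e^{Cp_j/s}\le e^{Cp_0/s}e^{Cj}$. After $j$ steps the remainder is at most
$$
(Cs^4)^jj!^{-3}I_{p_j}(k+j).
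$$
For fixed $s$ this tends to zero as $j\to\infty$. Indeed $F$ belongs to some Gevrey space of order $\beta$ on the support of $u$, and $2\beta<3$. Consequently,
\begin{align*}
I_{p_0}(k)&\le e^{C/s}M_*^2\sum_{j\geq0}(Cs^4)^jj!^{-3}A^{2(k+j)}(k+j)!^{2\beta}\\
&\le e^{C/s}M_*^2(4A)^{2k}k!^{2\beta}\sum_{j\geq0}(Cs^4A^2)^jj!^{2\beta-3}.
\end{align*}
The last series converges, and its sum does not depend on $i$, because $s^2A=s_0^2A_0/4$.

On $\mK_i\setminus\mK_{i-1}$ we have $2r_s(x)\le d<2r_{2s}(x)$. So this set is contained in $\Omega_s\cap\{\ell\geq3/2\}$, and $\chi=1$ on it. Where $\zeta$ is locally equal to $1$, the bound for $I_{p_0}(k)$ controls $F$ and its gradient. At the remaining points we use Proposition \ref{kernels} (II) once more. This proves \eqref{rec}.

{\it Step 4: conclusion.} Since $\sum_{l\le i}s_l^{-1}\le2/s_i$, \eqref{rec} yields $M_i\le e^{C/s_i}$. Let $U_0$ be a ball centered at $0$ on which $\zeta=1$ and $z\le-\delta_1/2$. Then $\mK_i$ contains $(U_0\times U_0)\cap\{d\geq d_i\}$, where $d_i:=2e^{-\delta_1/(2s_i)}$. As $A_i=Cs_i^{-2}$, the $L^2$ norm of $D_t^kF$ on this set is at most
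$$
C_ke^{(C+1)/s_i}\le C_k'\,d_i^{-m_1},
$$
with $m_1$ independent of $i$ and $k$. Since $d_{i-1}^2=2d_i$, we may sum over the shells $\{d_i\le d<d_{i-1}\}$ and obtain the statement with $m_0=2m_1+1$.
\end{proof}

\section{Proof of the main result}\label{se7}

We identify a symmetric tensor field $b$ of rank $m$ with the homogeneous polynomial $b(x,\xi)$ on the cotangent bundle. It is called {\it conformal Killing} if the Poisson bracket $\{|\xi|^2,b\}$ is divisible by $|\xi|^2$. This property depends only on the trace-free part of $b$. We need the following theorem of Dairbekov and Sharafutdinov \cite{DaSh}: {\it on a connected Riemannian manifold of dimension at least two, a smooth trace-free conformal Killing field which vanishes on a hypersurface is identically zero.}

The same conclusion holds for a distribution which vanishes on an open set, because the equation is overdetermined elliptic and its solutions are smooth. Indeed, if $\eta\ne0$ is real and $|\xi|^2$ divides $\langle\eta,\xi\rangle b(\xi)$, then $|\xi|^2$ divides $b$.

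\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{poly}, $F$ extends across the diagonal to an $\mE$-valued distribution $\hat F$ of finite order in $U_0\times U_0$. To define it, one subtracts from the test functions their Taylor polynomials of degree $m_0$ in $y-x$, multiplied by a cutoff.

In $(U_0\cap W)\times(U_0\cap W)$ the difference $\hat F-G_2$ is supported on the diagonal. After subtracting a cutoff of it, we may assume that $\hat F=G_2$ in $W'\times W'$, for some ball $W'\subset U_0\cap W$.

The distributions $P_1^x\hat F-\psi\delta_{\diag}$ and $P_2^y\hat F-\psi\delta_{\diag}$ have finite order and are supported on the diagonal. So they are the kernels of two differential operators $L_1$ and $L_2$ in $U_0$. The coefficients of these operators are $\mE$-valued distributions, and they vanish in $W'$. The identity $P_2^yP_1^x\hat F=P_1^xP_2^y\hat F$ becomes
\begin{equation}\label{inter}
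L_1P_2-P_1L_2=(V_1-V_2)\psi .
\end{equation}
The right-hand side is a multiplication operator. We are going to show that $L_1$ and $L_2$ can be replaced by zero. Orders are counted with respect to the space variables, so that $V_1$ and $V_2$ have order zero.

Let $m\geq0$ be such that $L_1$ and $L_2$ have order at most $m$. Comparing the terms of order $m+2$ in \eqref{inter}, we see that they have the same symbol $b$ of degree $m$. The terms of order $m+1$ do not involve the potentials or the right-hand side. They give
$$
\{|\xi|^2,b\}\equiv0\pmod{|\xi|^2}.
$$
Thus, for each $t$, $b(t)$ is a conformal Killing field which vanishes in $W'$. Its trace-free part is therefore zero in $U_0$. This means that $b=|\xi|^2b_0$, where $b_0$ has degree $m-2$ and vanishes in $W'$; if $m\le1$, it means that $b=0$.

Let $L_0$ be a differential operator with principal symbol $b_0$, vanishing in $W'$. The pair
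$$
L_1-P_1L_0,\qquad L_2-L_0P_2
$$
still vanishes in $W'$, satisfies \eqref{inter}, and has order at most $m-1$. After $m+1$ steps we reach the pair $(0,0)$. Hence $(V_1-V_2)\psi=0$ in $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the extension $M^e$ and the kernels of Proposition \ref{kernels}. Let $W_*$ be a connected component of the interior of $\{x\in\operatorname{int}M^e:\gamma_1(x)=\gamma_2(x)\}$ which meets $E$. We have to prove that $W_*=\operatorname{int}M^e$.

In $W_*$ we have $P_1=P_2$. So $G_1-G_2$ is a joint solution in $W_*\times W_*$, diagonal included. By Proposition \ref{kernels} (III) and Corollary \ref{ucp}, $G_1=G_2$ in $W_*\times W_*$.

If $W_*\ne\operatorname{int}M^e$, there is a coordinate ball in $W_*$ whose boundary contains a point $x_0\in\operatorname{int}M^e\setminus W_*$. We choose coordinates centered at $x_0$ in which the half ball $W$ is contained in $W_*$. By Theorem \ref{local}, $(V_1-V_2)\psi=0$ in a ball $U_0$ around $x_0$.

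From \eqref{liou} we have $\Delta w_j\,\psi=V_jw_j\psi-\rho w_j^{-1}D_t\psi$. Subtracting these two identities, we find that $v:=(w_1-w_2)\psi$ satisfies
$$
\big(-\Delta+V_1+\rho\,w_1^{-1}w_2^{-1}D_t\big)v=-w_2(V_1-V_2)\psi=0\quad\mbox{ in }U_0 .
$$
The operator on the left is admissible, and $v=0$ in $U_0\cap W$. By Corollary \ref{ucp}, $v=0$ in $U_0$. Then \eqref{tit} gives $w_1=w_2$, hence $\gamma_1=\gamma_2$, in $U_0$. So $x_0\in W_*$, a contradiction.

We conclude that $a_1\delta+h_1=a_2\delta+h_2$ in $M$.
\end{proof}

We can now return to the control problem of \cite{CaGu}. For $j=1,2$, consider the system
\begin{equation}\label{loop}
\left\{\begin{array}{ll}
\rho D_tu=\dv(\gamma_j\nabla u)+f_j & \mbox{in }(0,T)\times M,\\[3pt]
\gamma_j\partial_\nu u+q_j=\kappa\big(\mW(\mM u)\,u_A+u_B-u\big) & \mbox{on }(0,T)\times\partial M,\\[3pt]
u(0,\cdot)=u_{0,j} & \mbox{in }M.
\end{array}\right.
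\end{equation}
The data $f_j$, $q_j$, $u_{0,j}$, $u_A$, $u_B$ are square integrable, and $u_A$ is supported in $\Gamma$. The sensor $\mM$ is a continuous linear functional on $H^1(M)$. The feedback law $\mW$ is an arbitrary map from $C([0,T])\cap BV([0,T])$ to $L^\infty(0,T)$. For instance, it can be a Preisach operator followed by the relaxation equation considered in \cite{CaGu}. By the {\it record} of a variational solution of \eqref{loop} we mean the triple $(u_B,\mM u,u_{|(0,T)\times\Gamma})$.

\begin{corollary}
Assume (H1)-(H3), and suppose that the first system in \eqref{loop} has a solution $u^0$ for some $u_B=u_B^0$. Suppose also that every record of the first system, with $u_B-u_B^0$ supported in $\Gamma$, is a record of the second. Then $a_1=a_2$ and $h_1=h_2$.
\end{corollary}

\begin{proof}
Take $\phi\in C_c^\infty((0,T)\times\Gamma)$, and let $v$ solve Problem \ref{P1} with coefficient $\gamma_1$ and $u_e=\phi$. Then $u:=u^0+v$ solves the first system with
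$$
u_B:=u_B^0+\phi-\big(\mW(\mM u)-\mW(\mM u^0)\big)u_A .
$$
Let $\tilde u^0$ and $\tilde u$ be solutions of the second system with the same records as $u^0$ and $u$. As the sensor readings coincide, so do the external temperatures. Hence $\tilde u-\tilde u^0$ solves Problem \ref{P1} with coefficient $\gamma_2$ and $u_e=\phi$. Comparing the traces on $\Gamma$, we get $\mR_1\phi=\mR_2\phi$. By density $\mR_1=\mR_2$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
{\rm The corollary does not require the source, the initial temperature, the past history or the feedback law to be known, and it involves no nondegeneracy condition on the initial datum.

Theorem \ref{main} also covers the strongly damped wave equation with memory
$$
\rho D_t^2u=\dv\big(a\nabla D_tu+a_0\nabla u+k*\nabla u\big),
$$
with zero initial data and with the boundary condition of \eqref{direct} imposed on the velocity. Indeed $D_tu$ solves Problem \ref{P1} with $h=a_0+1*k$. So the viscosity $a$, the elastic modulus $a_0(x)$ and the kernel $k(t,x)$ are all determined.

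The argument does not extend to the undamped wave equation: for potentials containing $D_t^2$, Lemma \ref{left} would require $2\beta<3/2$, which is incompatible with the existence of $\psi$. We also stress that $g$ and $\rho$ are given throughout. The simultaneous recovery of the anisotropy and of the memory is not addressed here.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BiON} R. L. Bishop, B. O'Neill, ``Manifolds of negative curvature'', Trans. Amer. Math. Soc. {\bf 145} (1969), 1-49.

\bibitem{Ca} C. I. C\^arstea et al., ``The anisotropic Calder\'on problem and its linearizations from local boundary measurements'', arXiv:2612.32591 (2026).

\bibitem{CaGu} C. Cavaterra, D. Guidetti, ``Identification of a convolution kernel in a control problem for the heat equation with a boundary memory term'', Ann. Mat. Pura Appl. {\bf 193} (2014), 779-816.

\bibitem{CoGur} B. D. Coleman, M. E. Gurtin, ``Equipresence and constitutive equations for rigid heat conductors'', Z. Angew. Math. Phys. {\bf 18} (1967), 199-208.

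\bibitem{CoGu} F. Colombo, D. Guidetti, ``A global in time existence and uniqueness result for a semilinear integrodifferential parabolic inverse problem in Sobolev spaces'', Math. Models Methods Appl. Sci. {\bf 17} (2007), 537-565.

\bibitem{CHS} G. Covi, M. de Hoop, M. Salo, ``Propagation of singularities and inverse problems for the viscoacoustic wave equation'', arXiv:2603.24497 (2026).

\bibitem{DaSh} N. S. Dairbekov, V. A. Sharafutdinov, ``On conformal Killing symmetric tensor fields on Riemannian manifolds'', Siberian Adv. Math. {\bf 21} (2011), 1-41.

\bibitem{Dy} G. V. Dyatlov, ``Determination of the memory kernel from boundary measurements on a finite time interval'', J. Inverse Ill-Posed Probl. {\bf 11} (2003), 59-66.

\bibitem{FaLo} A. Favaron, A. Lorenzi, ``Parabolic integrodifferential identification problems related to radial memory kernels I, II'', arXiv:math/0607311 and arXiv:math/0607312.

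\bibitem{Ho} L. H\"ormander, {\it Linear Partial Differential Operators}, Springer-Verlag (1963).

\bibitem{Ja1} J. Janno, ``Determination of a time- and space-dependent heat flux relaxation function by means of a restricted Dirichlet-to-Neumann operator'', Math. Methods Appl. Sci. {\bf 27} (2004), 1241-1260.

\bibitem{Ja2} J. Janno, ``Recovering a time- and space-dependent kernel in a hyperbolic integro-differential equation from a restricted Dirichlet-to-Neumann operator'', Electron. J. Differential Equations {\bf 2004}, No. 67, 1-16.

\bibitem{KoVo} R. Kohn, M. Vogelius, ``Determining conductivity by boundary measurements'', Comm. Pure Appl. Math. {\bf 37} (1984), 289-298.

\bibitem{LiMa} J. L. Lions, E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, vol. I, Springer-Verlag (1972).

\bibitem{LoSi} A. Lorenzi, E. Sinestrari, ``An inverse problem in the theory of materials with memory'', Nonlinear Anal. {\bf 12} (1988), 1317-1335.

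\bibitem{Ma} N. Mandache, ``Exponential instability in an inverse problem for the Schr\"odinger equation'', Inverse Problems {\bf 17} (2001), 1435-1444.

\bibitem{OA} OpenAI, ``Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch'', preprint (September 24, 2026), github.com/openai/math.

\end{thebibliography}
\end{document}
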